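\documentclass[reqno]{amsproc}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\AO}{A\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Cut-equivalence in oriented matroids]
{Cut-equivalence classes, degrees, and tension polynomials of oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen decomposed the modular tension polynomial of a graph over the cut-equivalence classes of acyclic orientations, and deduced that there are $T(G;1,0)$ classes. This count is known to hold for a loopless oriented matroid exactly when it is regular. We remove the regularity assumption by giving the classes multiplicities. The main results are: (i) every class of an arbitrary oriented matroid $M$ has a canonical positive degree, and the degrees add up to $T(M;1,0)$; (ii) the decomposition and the reciprocity law extend to $M$, with integer-valued local polynomials whose values at $0$ and $1$ are the degree and the size of the class; and (iii) without multiplicities, the relative error of the count can be positive and arbitrarily small, which answers a question of Gioan and Yuen.
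\end{abstract}

\maketitle

\section{Introduction}

Stanley \cite{Stanley1} explained the values of the chromatic polynomial at negative integers by acyclic orientations. Dividing that polynomial by $t$ once for each component of the graph leaves the modular tension polynomial studied by Kochol \cite{Kochol}. Chen \cite{Chen1} wrote it as a sum of Ehrhart polynomials, one for each cut-equivalence class of acyclic orientations, and obtained a reciprocity law. The number of classes was also found by Gioan \cite{Gioan1}.

The theory has since been extended to flows \cite{Chen-Stanley}, to the whole Tutte polynomial \cite{Breuer-Sanyal,Chen2}, and to regular matroids \cite{Awan-Bernardi,Gioan2}. There are also reciprocity laws for the tension quasi-polynomials of cell complexes \cite{BBGM}. All these settings come with a lattice. Cut-equivalence makes sense in every oriented matroid, but Gioan and Yuen \cite{Gioan-Yuen} showed that the number of classes falls below the expected value whenever the matroid is not regular. The purpose of this paper is to account for the deficit class by class, and to extend Chen's theorem to all oriented matroids, realizable or not. Our reference for oriented matroids is \cite{BLSWZ}.

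Let $M$ be a loopless oriented matroid of rank $r$ on a set $E$, with Tutte polynomial $T(M;x,y)$. Put
\[
\tau(M,t)=(-1)^rT(M;1-t,0),\qquad \bar\tau(M,t)=T(M;1+t,0).
\]
Thus $\tau(M,t)$ is the characteristic polynomial; for a graph it is the modular tension polynomial. An {\em orientation} is a sign vector $\eps\in\{+,-\}^E$. It is {\em acyclic} if it is a tope, and $\AO(M)$ denotes the set of topes. Circuits and cocircuits are always signed, and $C\le\eps$ means that $C$ agrees with $\eps$ on its support. Reversing a tope $\eps$ on the support of a cocircuit $C\le\eps$ gives another tope. These reversals generate {\em cut-equivalence}, and $[\AO(M)]$ denotes the set of classes. For a graph this is the relation of \cite{Chen1}.

\begin{thm}[Chen \cite{Chen1}]\label{Chen}
Let $G$ be a loopless graph of rank $r$. For $\eps$ in a class $K$, let $\bar\tau(K;t)$ be the Ehrhart polynomial of the polytope of real tensions $f$ of $(G,\eps)$ with $0\le f\le1$, and let $\tau(K;t)$ be that of its relative interior. Then
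\[
\tau(G,t)=\sum_K\tau(K;t),\quad \bar\tau(G,t)=\sum_K\bar\tau(K;t),\quad \tau(K;-t)=(-1)^r\bar\tau(K;t).
\]
In particular, there are $T(G;1,0)$ classes.
\end{thm}

To define the multiplicities, consider a {\em generic extension} $\widehat M$ of $M$. This is an oriented matroid of rank $r$ on $E\cup\{p\}$ whose restriction to $E$ is $M$, and in which no hyperplane of $M$ spans $p$. Each cocircuit $C$ of $M$ extends uniquely to a cocircuit $\widehat C=(C,\sigma(C))$ of $\widehat M$, and $\sigma(C)\neq0$. We call $\sigma$ a {\em generic signature}. Following \cite{BSY}, a covector $V$ is {\em $\sigma$-compatible} if $\sigma(C)=+$ for all cocircuits $C\le V$. Our first main result is as follows.

\begin{thm}\label{Degree}
Let $M$ be a loopless oriented matroid and $K\in[\AO(M)]$. The number of $\sigma$-compatible members of $K$ is a positive integer $\deg K$ that does not depend on the generic signature $\sigma$, and
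\begin{equation}\label{Degree-Sum}
T(M;1,0)=\sum_{K\in[\AO(M)]}\deg K.
\end{equation}
If $M$ is regular, all degrees are $1$. If $M$ has a minor $U_{2,m}$ with $m\geq4$, some class has degree at least $\lfloor m/2\rfloor$.
\end{thm}

For a flat $X$ and sign vectors $V$ on $E-X$ and $Y$ on $X$, let $V\oplus Y$ be the combined sign vector on $E$. A {\em face} of a class $K$ is a pair $(F,Y)$, where $F\in[\AO(M/X)]$ and $Y\in\AO(M|X)$ for some flat $X$, such that $V\oplus Y\in K$ for all $V\in F$. The face with $X=\emptyset$ is $K$ itself; the others are {\em proper}. Fix a linear order on $E$. In Section~\ref{Local} we construct polynomials $\tau(K;t)$ and $\bar\tau(K;t)$ for the classes of $M$ and of its contractions, by one rule that applies to all oriented matroids. Our second main result describes them.

\begin{thm}\label{Main}
Let $M$ be a loopless oriented matroid of rank $r$. The polynomials $\tau(K;t)$ and $\bar\tau(K;t)$ are integer-valued, have degree at most $r$, and satisfy
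\begin{gather}
\tau(M,t)=\sum_{K\in[\AO(M)]}\tau(K;t),\qquad
\bar\tau(M,t)=\sum_{K\in[\AO(M)]}\bar\tau(K;t),\label{Sum}\\
\bar\tau(K;t)=\sum_{(F,Y)\text{ a face of }K}\tau(F;t),\label{Faces}
\end{gather}
and the {\em reciprocity law}
\begin{equation}\label{RL}
\tau(K;-t)=(-1)^r\bar\tau(K;t).
\end{equation}
Moreover, $\bar\tau(K;0)=\deg K$ and $\bar\tau(K;1)=|K|$. If $M$ is regular, they are the Ehrhart polynomials of the open and the closed tension polytope of $K$.
\end{thm}

Theorem~\ref{Chen} is the graphic case. The integral version in \cite{Chen1} extends as well. Define $\tau_{\mathbb Z}(M,t)$ and $\bar\tau_{\mathbb Z}(M,t)$ by giving $K$ the weight $|K|/\deg K$ in \eqref{Sum}. For graphs these are the integral tension polynomials. In general they satisfy the same reciprocity law, and $\bar\tau_{\mathbb Z}(M,0)=|\AO(M)|$.

The degrees involve no choices. For nonregular $M$, the local polynomials use the order on $E$ and are built from signed counts; see Remark~\ref{Limits}. Some signs are unavoidable, since $\tau(U_{2,5},2)=-2$.

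Let $c(M)$ be the number of classes of all orientations under reversals of both circuits and cocircuits. Gioan and Yuen \cite{Gioan-Yuen} proved that $c(M)<T(M;1,1)$ for nonregular $M$. They asked whether $T(M;1,1)/c(M)$ is then bounded below by an absolute constant greater than $1$. Our last main result says that it is not, and that the same happens for acyclic orientations.

\begin{thm}\label{No-Gap}
\begin{enumerate}
\item[(a)] The whirls $\mathcal W_n$ are nonregular and, with the orientation given in Section~\ref{Tutte}, satisfy $c(\mathcal W_n)/T(\mathcal W_n;1,1)\to1$.
\item[(b)] There are loopless nonregular oriented matroids $M_n$, each obtained by adding one element to a graphic one, such that
\[
1-8\,(0.91)^n\le\frac{|[\AO(M_n)]|}{T(M_n;1,0)}<1.
\]
\end{enumerate}
\end{thm}

The closest earlier work is \cite{Gioan-Yuen}. For a lexicographic signature it is shown there that each class contains a compatible tope, and that there are $T(M;1,0)$ compatible topes in all. What is new in Theorem~\ref{Degree} is that the distribution of these topes among the classes is an invariant. One cannot simply deform one signature into another, because extension spaces may be disconnected \cite{Liu}. We use oriented matroid programming instead, which Backman, Santos and Yuen \cite{BSY} applied to compatible orientations for another purpose. Similar invariance statements for covering numbers occur in Santos's theory of triangulations \cite{Santos}. The notion of degree and the counting of lattice points by winding numbers are modelled on the multi-polytopes of Hattori and Masuda \cite{Hattori-Masuda}, although our classes need not carry any linear structure.

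\section{Covectors and cut-equivalence}

For a covector $V$, let $V^0$ be its zero set, which is a flat, and put $\dim V=r-r(V^0)$. We identify the covectors of $M/X$ with the covectors of $M$ that vanish on $X$. Besides composition $\circ$, covector elimination, and orthogonality of vectors and covectors, we use the following facts from \cite{BLSWZ}.

\begin{enumerate}
\item[(O1)] Every covector $V$ is the composition of the cocircuits $C\le V$. If $V^0=X$, the covectors above $V$ are the $V\oplus W$ with $W$ a covector of $M|X$.
\item[(O2)] The covectors are graded by dimension, and every interval is Eulerian. In particular, an interval of length two has two middle elements, and $\sum_{W\le V}(-1)^{\dim W}=0$ for $V\ne0$.
\item[(O3)] (Duality theorem; \cite{Bland}, \cite[Section 10.1]{BLSWZ}.) Consider an oriented matroid on $A\cup\{f,g\}$. Suppose that no nonnegative circuit contains $g$ and avoids $f$, and that no nonnegative cocircuit contains $f$ and avoids $g$. Then there are a vector $Z$ and a covector $W$ with $Z_f=W_g=+$, both nonnegative on $A$, whose supports have no common element in $A$.
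\end{enumerate}

Reversals $V\mapsto(-C)\circ V$ with $C\le V$ act on all covectors and preserve zero sets. We call their equivalence classes {\em cells}. A cell $F$ with zero set $X_F$ is the same thing as a class of $M/X_F$; put $\dim F=r-r(X_F)$.

\begin{lemma}\label{Face-Lemma}
\begin{enumerate}
\item[(a)] If $F$ is a cell and $Y\in\AO(M|X_F)$, then $(F,Y)$ is a face of exactly one class.
\item[(b)] The pairs $(\eps,V)$ with $V\le\eps\in K$ correspond bijectively to the choices of a face $(F,Y)$ of $K$ and a member $V\in F$.
\item[(c)] The choices of a face $(F,Y)$ of $K$ and a face $(F',W)$ of $F$ correspond bijectively to the choices of a face $(F',Y')$ of $K$ and a covector $W\le Y'$ of $M|X_{F'}$. Here $X_F=W^0$, and $F=K$ if and only if $W=Y'$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $C\le V$, then $(-C)\circ(V\oplus Y)=((-C)\circ V)\oplus Y$. So the topes $V\oplus Y$ with $V\in F$ are all equivalent, which proves (a). In (b), let $F$ be the cell of $V$ and $Y=\eps|V^0$. In (c), put $Y'=W\oplus Y$. Conversely, $F$ is recovered as the cell of $U\oplus W$ for any $U\in F'$, and $Y=Y'|W^0$.
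\end{proof}

A linear order on $E$ and an orientation $s$ give the {\em lexicographic} signature $\sigma(C)=s_eC_e$, where $e=\min\supp C$. More generally, given a generic signature $\sigma$, an element $e$ and a sign $s$, put
\begin{equation}\label{Modify}
\sigma'(C)=\begin{cases}sC_e&\text{if }C_e\ne0,\\ \sigma(C)&\text{if }C_e=0.\end{cases}
\end{equation}
Then $\sigma'$ is a generic signature: extend $\widehat M$ lexicographically by $[e^s,p^+]$ and delete $p$ \cite[Section 7.2]{BLSWZ}. Also $-\sigma$ is a generic signature, and $\sigma$ restricts to a generic signature of $M/X$ for each flat $X\neq E$.

\begin{lemma}\label{Extension}
Let $\widehat M$ be a generic extension. Its cocircuits that contain $p$ are the $\widehat C$. For a covector $V\ne0$ of $M$ and a sign $s=\pm$, the sign vector $(V,s)$ is a covector of $\widehat M$ if and only if $\sigma(C)=s$ for some cocircuit $C\le V$. Further, $(V,0)$ is a covector if and only if both $(V,+)$ and $(V,-)$ are.
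\end{lemma}
\begin{proof}
A hyperplane of $\widehat M$ that avoids $p$ is a hyperplane of $M$. This gives the first assertion, and (O1) then gives the ``only if'' part of the second. For the ``if'' part, compose $\widehat C$ with any extension of $V$.

If $(V,\pm)$ are covectors, elimination gives $(V,0)$. Conversely, let $(V,0)$ be a covector and choose a cocircuit $C\le V$. Then $(V,0)\circ(\pm\widehat C)=(V,\pm\sigma(C))$.
\end{proof}

\section{The degree of a class}

Fix a generic signature $\sigma$ and an element $e\in E$. Call a tope $\eps$ {\em bounded} if $\sigma(C)=+$ for all cocircuits $C\le\eps$ with $C_e=0$. A cocircuit $C\le\eps$ with $C_e\ne0$ is {\em optimal} for $\eps$ if $\widehat M$ has a vector $Z$ with
\begin{equation}\label{Certificate}
Z_p=-,\qquad \supp Z\subseteq C^0\cup\{e,p\},\qquad Z|C^0\le\eps|C^0.
\end{equation}

\begin{lemma}\label{Optimal}
A tope $\eps$ is bounded if and only if it has an optimal cocircuit $C$. In that case $C$ is unique, and $\eps$ is $\sigma$-compatible if and only if $\sigma(C)=+$.
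\end{lemma}
\begin{proof}
Suppose $Z$ satisfies \eqref{Certificate}. If $D\le\eps$ is a cocircuit with $D_e=0$ and $\sigma(D)=-$, then the products of corresponding entries of $\widehat D$ and $Z$ are nonnegative, and the one at $p$ is positive. This violates orthogonality, so $\eps$ is bounded.

Conversely, let $\eps$ be bounded. Reorient $E$ by $\eps$, reverse $p$, and apply (O3) with $f=p$ and $g=e$. The first hypothesis holds because $\eps$ is acyclic. The second holds by boundedness and Lemma~\ref{Extension}. In the original orientation we obtain a covector $W$ with $W|E\le\eps$ and $W_e\neq0$, and a vector $Z$ with $Z_p=-$ that conforms to $\eps$ on $E-e$. Their supports are disjoint on $E-e$. Any cocircuit $C\le W|E$ with $C_e\ne0$ is then optimal.

Suppose that $C\ne C'$ are both optimal, with vectors $Z,Z'$. Since $C_e=C'_e$, their zero sets differ. The set $\supp Z-p$ spans $p$, so by genericity it has rank $r$. Hence $\supp Z\cap C^0$ spans $C^0$, and $C'$ does not vanish on it. Likewise $C$ does not vanish on $\supp Z'\cap C'^{\,0}$. Eliminate $e$ between $\widehat C$ and $-\widehat{C'}$. The resulting covector $W$ has $W_e=0$, equals $-C'$ on $C^0$, and equals $C$ on $C'^{\,0}$. On $E$, the products $W_aZ_a$ are nonpositive and not all zero, so orthogonality forces $W_p=-$. The products $W_aZ'_a$ are nonnegative and not all zero, which forces $W_p=+$. This contradiction proves uniqueness.

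Finally, orthogonality of $\widehat C$ and $Z$ gives $Z_e=\sigma(C)\eps_e$. If $\sigma(C)=+$, then $Z|E\le\eps$, and the argument of the first paragraph applies to every cocircuit $D\le\eps$. So $\eps$ is compatible. The converse is immediate.
\end{proof}

\begin{prop}\label{Invariance}
The number $\deg K$ of $\sigma$-compatible members of a class $K$ is independent of $\sigma$.
\end{prop}
\begin{proof}
Let $\eps\in K$ be bounded, with optimal cocircuit $C$, and put $\eps'=(-C)\circ\eps$. The two topes agree on $C^0$, so the same vector $Z$ shows that $-C$ is optimal for $\eps'$. By Lemma~\ref{Optimal}, $\eps\mapsto\eps'$ is an involution on the bounded members of $K$. It changes both $\sigma(C)$ and $\eps_e$.

A tope is $\sigma$-compatible exactly when it is bounded and $\sigma(C)=+$. For $\sigma'$ as in \eqref{Modify}, it is $\sigma'$-compatible exactly when it is bounded and $\eps_e=s$. So each of the two signatures selects half of the bounded members of $K$.

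Now choose an order on $E$ and apply \eqref{Modify} with $s=+$ for every element, from the largest to the smallest. The count never changes, and the final signature is a lexicographic one that does not depend on $\sigma$.
\end{proof}

Every cell $F$ now has a degree, computed in $M/X_F$. The cell $\{0\}$ has degree $1$.

\begin{prop}\label{Euler}
For every class $K$,
\begin{equation}\label{Euler-Relation}
\sum_{(F,Y)\text{ a face of }K}(-1)^{\dim F}\deg F=\deg K.
\end{equation}
Moreover, $\deg F\le\deg K$ for every face $(F,Y)$.
\end{prop}
\begin{proof}
By Lemma~\ref{Face-Lemma}(b), the left side is $\sum_{\eps\in K}a(\eps)$, where $a(\eps)$ is the sum of $(-1)^{\dim V}$ over the $\sigma$-compatible $V\le\eps$. If $\eps$ is $(-\sigma)$-compatible, only $V=0$ occurs, and $a(\eps)=1$.

Otherwise $(\eps,+)$ is a covector of $\widehat M$. Group the covectors $W\le(\eps,+)$ by their restrictions $V=W|E$, and use Lemma~\ref{Extension}. A compatible $V$ gives one covector, of dimension $\dim V$. Any other $V$ gives either none, or the pair $(V,+)$, $(V,0)$, whose dimensions differ by one. Hence $a(\eps)=\sum_W(-1)^{\dim W}=0$ by (O2). The left side of \eqref{Euler-Relation} therefore counts the $(-\sigma)$-compatible members of $K$, and Proposition~\ref{Invariance} applies.

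For the inequality, take a lexicographic signature in which $X_F$ comes first, with signs $Y$. A cocircuit below $V\oplus Y$ either has its least element in $X_F$ or lies below $V$. So $V\oplus Y$ is compatible whenever $V\in F$ is.
\end{proof}

We next recover the tension polytopes. Identify the signs with $\pm1$, and put $x(\eps)=(\mathbf 1-\eps)/2\in\{0,1\}^E$. Then $x((-C)\circ\eps)=x(\eps)+C$ for $C\le\eps$. If the covectors of $M$ are the sign vectors of a subspace $\Lambda\subseteq\R^E$, each tope $\eps$ defines an $r$-dimensional polytope
\[
P_\eps=(x(\eps)+\Lambda)\cap[0,1]^E.
\]
It is a translate of the {\em tension polytope} $\{f\in\Lambda: 0\le\eps_ef_e\le1\text{ for all }e\}$.

\begin{lemma}\label{Polytope}
Suppose that all vertices of $P_\eps$ are $0$-$1$ points, and let $K$ be the class of $\eps$. Then the vertex set is $x(K)$ and $\deg K=1$. The nonempty faces of $P_K:=P_\eps$ are the polytopes $P_F\times\{x(Y)\}$, one for each face $(F,Y)$ of $K$.
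\end{lemma}
\begin{proof}
The tangent cone at a vertex $x(\rho)$ consists of the $f\in\Lambda$ with sign vector at most $\rho$. So $\rho$ is a tope, and the edges at $x(\rho)$ correspond to the cocircuits $C\le\rho$. Such an edge ends at a $0$-$1$ point, which must be $x(\rho)+C$. The graph of a polytope is connected, so the vertex set is $x(K)$.

The face through $x(\rho)$ that corresponds to $V\le\rho$ is obtained by fixing the coordinates in $V^0$. The first paragraph, applied in $M/V^0$, gives the description of the faces. Finally, a generic linear functional on $\Lambda$ defines a generic signature. The compatible members of $K$ are its local minima on $P_\eps$, and there is exactly one.
\end{proof}

A regular oriented matroid is realized by the row space $\Lambda$ of a totally unimodular matrix \cite[Section 7.9]{BLSWZ}. We always use such a realization for it. By total unimodularity, every $P_\eps$ is then a $0$-$1$ polytope.

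\medskip
{\sc Proof of Theorem~\ref{Degree}.}
Independence of $\sigma$ is Proposition~\ref{Invariance}. Take a lexicographic signature with all signs $+$. Reversing a cocircuit with $\sigma(C)=-$ increases a tope lexicographically, so the largest member of $K$ is compatible. For this signature the total number of compatible topes is $T(M;1,0)$ \cite[Theorem 2.1(4)]{Gioan-Yuen}. This gives positivity and \eqref{Degree-Sum}. The regular case follows from Lemma~\ref{Polytope}.

If $M$ has a minor $U_{2,m}$, then its contraction by some flat has rank two and $k\ge m$ parallel classes. The $2k$ topes of this contraction form a cycle, on which a reversal moves a tope by $\pm(k+1)$ steps. As observed in \cite{Gioan2}, there is one class for even $k$, and there are two opposite classes for odd $k$. Opposite classes have equal degrees, as one sees by replacing $\sigma$ with $-\sigma$. The degrees add up to $k-1$, so each is at least $\lfloor k/2\rfloor$. Lemma~\ref{Face-Lemma}(a) and Proposition~\ref{Euler} finish the proof.
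\qed

\section{Signed lattice points}

In this section we replace the tension polytope by a signed sum of $0$-$1$ simplices, which exists for every class. Assume $r\ge1$. Let $B=\{b_1<\dots<b_r\}$ be the lexicographically first basis, and let $\chi$ be the chirotope with $\chi(b_1,\dots,b_r)=+$. Let $D_i$ be the fundamental cocircuit of $b_i$ that is positive at $b_i$, and put
\[
\delta=D_1\circ\dots\circ D_r\in\AO(M).
\]
Let $\pi:\R^E\to\R^r$ record the coordinates $b_1,\dots,b_r$. We order the points $v\in\{0,1\}^r$ by the value of $\sum_i2^iv_i$.

A {\em flag} $\Phi$ is a maximal chain $0=V_0<V_1<\dots<V_r=\eps$ of covectors. Write $X_i=V_i^0$. Let $\Phi_i$ be the set of topes reachable from $\eps$ by reversing cocircuits that vanish on $X_i$. Equivalently, $\Phi_i$ consists of the $U\oplus(\eps|X_i)$ with $U$ in the cell of $V_i$. By (O1), an element has constant sign on $\Phi_i$ if and only if it lies in $X_i$. Let $v^i$ be the largest point of $\pi x(\Phi_i)$, so that $v^0\le\dots\le v^r$. Choose $e_i\in X_{i-1}-X_i$ and put
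\[
\sgn\Phi=\chi(e_1,\dots,e_r)\,\eps_{e_1}\cdots\eps_{e_r}.
\]
This does not depend on the choices. Indeed, as a function of $e_i$ alone, $\chi(e_1,\dots,e_r)$ is a cocircuit vanishing on $X_i$. On $X_{i-1}$ it equals $\pm V_i$, because $(M|X_{i-1})/X_i$ has rank one.

Call $y\in\R^r$ {\em generic} if it lies on no hyperplane spanned by $0$-$1$ points. For generic $y$, define
\[
w_K(y)=\sum_\Phi\sgn\Phi\cdot\operatorname{sign}\det(v^1-v^0,\dots,v^r-v^0),
\]
where $\Phi$ runs over the flags with $V_r\in K$ and $y\in\operatorname{conv}(v^0,\dots,v^r)$. Let $y_\eta=(\eta,\eta^2,\dots,\eta^r)$. For a positive integer $q$, put
\[
h(K;q)=\sum_{z\in\{0,\dots,q-1\}^r}w_K\Bigl(\frac{z+y_\eta}{q}\Bigr).
\]
For all sufficiently small $\eta>0$ the arguments are generic and the sum has the same value, which is the one we take.

\begin{lemma}\label{Corner}
For small $\eta>0$, the value $w_K(y_\eta)=h(K;1)$ is $1$ if $\delta\in K$, and $0$ otherwise.
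\end{lemma}
\begin{proof}
Suppose that the simplex of $\Phi$ is nondegenerate and contains $y_\eta$ for all small $\eta$. We claim that for each $j<r$ at least $j+1$ of its vertices lie in $\R^j\times0$. If not, some nonzero affine function $\ell$ of the first $j$ coordinates vanishes at all the vertices lying there. Every other vertex has barycentric weight at most $\eta^{j+1}$ in $y_\eta$. Hence $\ell(y_\eta)=O(\eta^{j+1})$. This is impossible, since $\ell(y_\eta)$ is a nonzero polynomial in $\eta$ of degree at most $j$.

The $0$-$1$ points of $\R^j\times0$ form an initial segment of our order. Therefore $v^j$, and with it all of $\pi x(\Phi_j)$, lies in $\R^j\times0$. It follows that $\eps$ is positive on $B$ and that $X_j=\cl\{b_{j+1},\dots,b_r\}$. Then $V_j$ agrees with $D_j$ on $X_{j-1}$, so $V_j=D_1\circ\dots\circ D_j$ for every $j$.

Conversely, this flag has top $\delta$ and sign $+$. Its vertices are $v^0=0$ and points $v^j$ whose last nonzero coordinate is the $j$th. So the determinant is $1$, and the simplex contains $y_\eta$.
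\end{proof}

\begin{lemma}\label{Total}
For every positive integer $q$, we have $\sum_Kh(K;q)=q^r$.
\end{lemma}
\begin{proof}
The function $\sum_Kw_K$ is the multiplicity function of the simplicial chain $\sum_\Phi\sgn\Phi\,[v^0,\dots,v^r]$, summed over all flags. We show that the boundary of this chain is supported on the boundary of the cube. For each $i$ we pair the flags so as to cancel the terms that omit $v^i$.

For $i=0$, pair $\Phi$ with the flag formed by the $(-V_1)\circ V_j$, $j\geq1$. The sets $\Phi_j$ with $j\ge1$ are unchanged. The sign changes, because $\eps_{e_1}$ is reversed and $\eps_{e_2},\dots,\eps_{e_r}$ are not.

For $0<i<r$, replace $V_i$ by the other middle element $V_i'$ of $[V_{i-1},V_{i+1}]$. The sets $\Phi_j$ with $j\ne i$ are unchanged. Choose $e\in(V_i')^0-X_{i+1}$ and $f\in X_i-X_{i+1}$. We may take $(e_i,e_{i+1})=(e,f)$ for one flag and $(f,e)$ for the other, so the sign changes.

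For $i=r$, replace $\eps$ by the other tope above $V_{r-1}$. This reverses $X_{r-1}$ and changes the sign of the flag. If $X_{r-1}\cap B=\emptyset$, then $v^0,\dots,v^{r-1}$ are unchanged and the terms cancel. Otherwise these points have a common coordinate and lie in a facet of the cube.

Hence $\sum_Kw_K$ is constant on the generic points of the open cube. The constant is $1$ by Lemma~\ref{Corner}.
\end{proof}

Let $L(P^\circ,t)$ denote the Ehrhart polynomial of the relative interior of a lattice polytope $P$.

\begin{lemma}\label{Regular}
If $M$ is regular, then $h(K;q)=\sum L(P_F^\circ,q)$, summed over the faces $(F,Y)$ of $K$ with $Y=\delta|X_F$.
\end{lemma}
\begin{proof}
Take the totally unimodular matrix with rows $D_1,\dots,D_r$ and columns $u_e$. The map $\pi$ is injective on $P_K$ and identifies the lattice points of $qP_K$ with those of $q\pi(P_K)$. The coordinate $x_e$ becomes an affine function with linear part $u_e$.

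The flags with top in $K$ are the complete flags of faces of $P_K$, and $v^i$ is the largest vertex of the $i$-dimensional face. So the nondegenerate simplices form a pulling triangulation of $\pi(P_K)$, each occurring once \cite{Stanley2}. The matrix with entries $\langle u_{e_j},v^i-v^0\rangle$ vanishes for $j>i$, and its $i$th diagonal entry is $0$ or $\eps_{e_i}$. Thus $\det(v^1-v^0,\dots,v^r-v^0)$, if nonzero, has sign $\sgn\Phi$. Consequently $w_K$ is the indicator function of $\pi(P_K)$.

The direction $y_\eta$ lifts to $\sum_i\eta^iD_i$, whose sign vector is $\delta$. A lattice point in the relative interior of the dilated face $(F,Y)$ therefore stays in $qP_K$ under a small move in this direction if and only if $Y=\delta|X_F$.
\end{proof}

\section{Local tension polynomials}\label{Local}

We define the polynomials by induction on the rank, each contraction inheriting the order on $E$. In rank zero both are $1$. Let $r\ge1$ and $m=\lceil r/2\rceil$. Put
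\[
\partial(K;t)=\sum_{(F,Y)\text{ a proper face of }K}\tau(F;t),
\]
and let $\partial^+(K;t)$ be the part of this sum in which $Y=\delta|X_F$. We define $\tau(K;t)$ to be the polynomial of degree at most $r$ such that
\begin{align}
(-1)^r\tau(K;-t)&=\tau(K;t)+\partial(K;t),\label{D1}\\
\tau(K;0)&=(-1)^r\deg K,\label{D2}\\
\tau(K;q)+\partial^+(K;q)&=h(K;q),\qquad q=1,\dots,m,\label{D3}
\end{align}
and we put $\bar\tau(K;t)=\tau(K;t)+\partial(K;t)$. The system is overdetermined, and Proposition~\ref{Euler} is what makes it consistent.

\begin{lemma}\label{Existence}
There is exactly one such polynomial, and it is integer-valued.
\end{lemma}
\begin{proof}
Assume the statement in smaller rank. Apply \eqref{D1} to each proper face of $K$, and then use Lemma~\ref{Face-Lemma}(c). This gives
\[
(-1)^r\partial(K;-t)=\sum_{(F',Y')\text{ proper}}\tau(F';t)\sum_{W<Y'}(-1)^{r(W^0)}=-\partial(K;t),
\]
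where the inner sum is $-1$ by (O2) in $M|X_{F'}$. Write $\tau(K;t)=g(t)-\frac12\partial(K;t)$. Then \eqref{D1} says exactly that $g(-t)=(-1)^rg(t)$.

If $r=2m$, an even polynomial of degree at most $r$ can be prescribed freely at $0,1,\dots,m$, and is determined by these values. If $r=2m-1$, the same holds for an odd polynomial at $1,\dots,m$, and it remains to check \eqref{D2}. In this case \eqref{Euler-Relation} gives
\[
\partial(K;0)=\sum_{(F,Y)\text{ proper}}(-1)^{\dim F}\deg F=2\deg K.
\]
Since $g(0)=0$, we get $\tau(K;0)=-\deg K$, as required.

By \eqref{D1}--\eqref{D3} and induction, $\tau(K;t)$ takes integer values at $-m,\dots,m$. These are at least $r+1$ consecutive integers, so it is integer-valued.
\end{proof}

{\sc Proof of Theorem~\ref{Main}.}
We use induction on $r$, the case $r=0$ being trivial. Integrality, \eqref{Faces}, \eqref{RL} and $\bar\tau(K;0)=\deg K$ follow from Lemma~\ref{Existence} and the definitions.

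By induction, a proper face of positive dimension has $\tau(F;1)=0$. The faces of dimension zero are the pairs $(\{0\},\eps)$ with $\eps\in K$. Hence $\partial^+(K;1)=h(K;1)$ by Lemma~\ref{Corner}. So $\tau(K;1)=0$ and $\bar\tau(K;1)=|K|$.

To prove \eqref{Sum}, we use two identities in which $X$ runs over the flats:
\begin{gather}
t^r=\sum_X\tau(M/X,t),\label{Id1}\\
(-1)^r\tau(M,-t)=\sum_X|\AO(M|X)|\,\tau(M/X,t).\label{Id2}
\end{gather}
The first is M\"obius inversion. For the second, substitute the Las Vergnas--Zaslavsky formula $|\AO(M|X)|=\sum_{X'\le X}(-1)^{r(X')}\mu(\emptyset,X')$ \cite[Section 4.6]{BLSWZ}. By \eqref{Id1} for $M/X'$, the right side becomes $\sum_{X'}(-1)^{r(X')}\mu(\emptyset,X')t^{r-r(X')}$, which is the left side.

By Lemma~\ref{Face-Lemma}(a) and induction,
\[
\sum_K\partial^+(K;t)=\sum_{X\ne\emptyset}\tau(M/X,t),\quad
\sum_K\partial(K;t)=\sum_{X\ne\emptyset}|\AO(M|X)|\,\tau(M/X,t).
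\]
Let $\Delta(t)=\sum_K\tau(K;t)-\tau(M,t)$. Equations \eqref{D1} and \eqref{Id2} give $\Delta(-t)=(-1)^r\Delta(t)$. Equations \eqref{D2} and \eqref{Degree-Sum} give $\Delta(0)=0$. Equations \eqref{D3} and \eqref{Id1}, with Lemma~\ref{Total}, give $\Delta(q)=0$ for $1\le q\le m$. Thus $\Delta$ has $2m+1>r$ zeros and vanishes identically. The second formula in \eqref{Sum} follows by \eqref{RL}.

Finally let $M$ be regular. By induction $\tau(F;t)=L(P_F^\circ,t)$ for all proper faces. The polynomial $L(P_K^\circ,t)$ satisfies \eqref{D1} and \eqref{D2} by Lemma~\ref{Polytope} and Ehrhart--Macdonald reciprocity. It satisfies \eqref{D3} by Lemma~\ref{Regular}. By uniqueness it equals $\tau(K;t)$, and then \eqref{Faces} identifies $\bar\tau(K;t)$ with the Ehrhart polynomial of $P_K$.
\qed

\begin{rmk}\label{Limits}
For regular $M$, equation \eqref{D3} holds for all positive integers $q$, and the polynomials do not depend on the order on $E$. We claim neither statement for nonregular $M$, nor that the properties in Theorem~\ref{Main} characterize the polynomials. The values at $0$ and $1$ never depend on the order.
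\end{rmk}

\section{Connection with the Tutte polynomial}\label{Tutte}

In the next corollary $M$ may have loops. We recall the decomposition of orientations used in \cite{Gioan2}. Given an orientation, let $X$ be the union of the supports of the circuits below it. By the painting lemma, the orientation is $V\oplus Z$, where $V$ is a covector with zero set $X$ and $Z$ is a vector with support $X$. Thus $V\in\AO(M/X)$ and $Z\in\AO((M|X)^*)$. Conversely, for any such $V$ and $Z$, orthogonality shows that the circuits below $V\oplus Z$ lie in $X$ and the cocircuits below it avoid $X$. A circuit--cocircuit reversal class is therefore a triple $(X,K,K^*)$, where $X$ is a flat such that $M|X$ has no coloops, $K$ is a class of $M/X$, and $K^*$ is a class of $(M|X)^*$.

\begin{cor}\label{Whole}
For every oriented matroid $M$,
\[
T(M;1+s,1+t)=\sum_{(X,K,K^*)}\bar\tau(K;s)\,\bar\tau(K^*;t).
\]
In particular, the number of bases is $\sum\deg K\cdot\deg K^*$.
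\end{cor}
\begin{proof}
The convolution formula \cite{ELV,KRS} states that
\[
T(M;x,y)=\sum_{X\subseteq E}T(M/X;x,0)\,T(M|X;0,y).
\]
A term vanishes unless $M/X$ has no loops and $M|X$ has no coloops. Apply \eqref{Sum} to $M/X$ and $(M|X)^*$.
\end{proof}

{\sc Proof of Theorem~\ref{No-Gap}.}
(a) For $n\geq3$ and $\lambda>0$, let $N_\lambda$ be realized by the linear forms
\[
y_1,\dots,y_n\quad\text{(spokes)},\qquad y_1-y_2,\ \dots,\ y_{n-1}-y_n,\ y_n-\lambda y_1\quad\text{(rim)}.
\]
Then $N_1$ is the wheel and $\mathcal W_n:=N_2$ is the whirl, which is not binary. The wheel has
\[
\beta_n=\Bigl(\frac{3+\sqrt5}2\Bigr)^n+\Bigl(\frac{3-\sqrt5}2\Bigr)^n-2
\]
bases, and the whirl has one more.

After deleting a rim element or contracting a spoke, we can remove $\lambda$ by scaling the variables and the forms by positive numbers. So $N_1$ and $N_2$ have the same circuits, except for those containing the whole rim. They also have the same cocircuits, except for those containing all the spokes. A circuit containing the rim contains at most one spoke, and is therefore of constant sign on the rim. A cocircuit containing all the spokes vanishes on at least $n-1$ rim elements, and is therefore of constant sign on the spokes.

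At most $2^{n+2}$ orientations are constant on the rim or on the spokes. Every other orientation allows the same reversals in $N_1$ and in $N_2$. The wheel is regular, so it has $\beta_n$ reversal classes. All but at most $2^{n+2}$ of them are also reversal classes of the whirl. Hence $\beta_n-2^{n+2}\le c(\mathcal W_n)\le\beta_n+1$, and (a) follows.

\smallskip
(b) Take disjoint $4$-cycles $\Gamma_j=z_{j1}z_{j2}z_{j3}z_{j4}$ for $0\le j\le n$. For $j<n$, join each $z_{ji}$ to $z_{j+1,i}$ by a new path with $20$ edges. Add the two diagonals of $\Gamma_n$, and call the resulting graph $G_n$. Let $M_n$ be realized by the forms $y(u)-y(v)$, one for each edge $uv$, together with
\[
\alpha=y(z_{01})-y(z_{02})+y(z_{03})-y(z_{04}).
\]
Thus $\alpha$ is the sum of the forms of the edges $a=z_{01}z_{02}$ and $b=z_{03}z_{04}$.

Contract all the paths and the diagonal $z_{n1}z_{n3}$. Three variables remain, and among the forms are $y_1-y_2$, $y_1-y_4$, $y_2-y_4$ and $2y_1-y_2-y_4$. They give a minor $U_{2,4}$. So $M_n$ is not regular, and the upper bound follows from Theorem~\ref{Degree}.

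By Lemma~\ref{Polytope}, two acyclic orientations of $G_n$ are equivalent exactly when they have the same number of forward edges on every cycle. Call a class $\kappa$ of $G_n$ {\em tight} if this number is $1$ or $3$ on some $\Gamma_j$.

Let $\eps$ be a tope of $M_n$ whose restriction to $G_n$ lies in $\kappa$. On $P_\eps$ we have $x_\alpha=x_a+x_b-k$ for an integer $k$. Forgetting $x_\alpha$ identifies $P_\eps$ with
\begin{equation}\label{Slab}
\{x\in P_\kappa: k\le x_a+x_b\le k+1\}.
\end{equation}
This polytope has the same dimension as $P_\kappa$, so $k\in\{0,1\}$.

{\em Step 1: if $\kappa$ is tight, then the class of $\eps$ has degree $1$.}
An edge vector of $P_\kappa$ is a bond $C$ that is directed in some member of $\kappa$. Suppose that $C_a+C_b=\pm2$. Then one shore of $C$ contains $z_{01},z_{03}$ and the other contains $z_{02},z_{04}$. Both shores are connected. A directed bond meets a cycle in equally many forward and backward edges, so $C$ meets a tight $\Gamma_j$ in at most two edges. Each shore therefore meets $\Gamma_j$ in a path or not at all.

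Let $G'$ be the plane subgraph formed by $\Gamma_0,\dots,\Gamma_j$ and the paths between them. Both shores remain connected in $G'$, since an excursion beyond $\Gamma_j$ can be replaced by a path along $\Gamma_j$. So $G'$ has disjoint paths from $z_{01}$ to $z_{03}$ and from $z_{02}$ to $z_{04}$. This is impossible, because $\Gamma_0$ bounds a face.

Hence $x_a+x_b$ changes by at most $1$ along every edge of $P_\kappa$. The polytope \eqref{Slab} then has no vertices other than vertices of $P_\kappa$, and Lemma~\ref{Polytope} applies.

{\em Step 2: at most $4\cdot41^{3n}$ classes of $G_n$ are not tight.}
The cycle space is spanned by the $\Gamma_j$, three of the four faces between each pair $\Gamma_j,\Gamma_{j+1}$, and one triangle through each diagonal. In a class that is not tight, each $\Gamma_j$ has two forward edges. Each face has $42$ edges, of which between $1$ and $41$ are forward. Each triangle has one or two forward edges.

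{\em Step 3: $T(M_n;1,0)\ge\bigl(3(19^4-18^4)\bigr)^n$.}
Deletion and contraction of $\alpha$ gives $T(M_n;1,0)\ge T(G_n;1,0)=|[\AO(G_n)]|$. Fix an acyclic orientation of the complete graph on the vertices of $\Gamma_n$. For each $j<n$, give $\Gamma_j$ one of three fixed orientations, having $1$, $2$ and $3$ forward edges. On the $i$th path from $\Gamma_j$ to $\Gamma_{j+1}$, direct the first $k_i$ edges forward and the rest backward, where $1\le k_i\le19$ and $\min_ik_i=1$. There are $19^4-18^4$ choices of $(k_1,\dots,k_4)$.

None of these paths is directed, so the orientation is acyclic. Its class determines the choice on each $\Gamma_j$, and then, through the faces, the differences $k_i-k_{i+1}$. Different choices therefore give different classes.

To conclude, let $\sigma$ come from a generic linear functional. If $\eps$ is $\sigma$-compatible, then $x(\eps)$ is the unique minimum of that functional on $P_\eps$. So $\eps$ is determined by the pair $(\kappa,k)$, and at most two compatible topes restrict to members of a given $\kappa$. By \eqref{Degree-Sum} and Steps 1 and 2,
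\[
T(M_n;1,0)-|[\AO(M_n)]|=\sum_K(\deg K-1)\le8\cdot41^{3n}.
\]
Since $41^3=68921$ and $3(19^4-18^4)=76035$ have ratio less than $0.91$, Step 3 gives the lower bound.
\qed

\begin{exmp}
In rank two, a class $K$ has $|K|$ faces of dimension zero and $|K|$ faces of dimension one, the latter with $\tau(F;t)=t-1$. So $\partial(K;t)=|K|\,t$, and Theorem~\ref{Main} forces
\[
\bar\tau(K;t)=\Bigl(\frac{|K|}2-\deg K\Bigr)t^2+\frac{|K|}2\,t+\deg K.
\]
For $\deg K=1$ this is Pick's formula for a polygon whose only lattice points are its vertices.

The triangle $U_{2,3}$ has two classes of size $3$ and degree $1$, each with $\bar\tau(K;t)=(t+1)(t+2)/2$. The line $U_{2,4}$ has a single class, of size $8$ and degree $3$, with $\bar\tau(K;t)=(t+1)(t+3)$. The line $U_{2,5}$ has two classes of size $5$ and degree $2$, each with $\bar\tau(K;t)=(t+1)(t+4)/2$. In each case the polynomials add up to $T(U_{2,m};1+t,0)=(t+1)(t+m-1)$.
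\end{exmp}

\end{document}
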